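\documentclass[12pt]{llncs}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.25in]{geometry}

\def\bx{\vec x}\def\by{\vec y}\def\bp{\vec p}
\def\E{\mathbf E}\def\eps{\varepsilon}
\def\opt{\mathrm{opt}}\def\Inf{\mathrm{Inf}}
\numberwithin{theorem}{section}
\numberwithin{lemma}{section}

\title{Approximating Consumer Rationality:\\ Game Trees and Oriented Discs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
The {\sc consumer rationality} problem asks for the fewest observations whose
deletion makes a consumer's purchases consistent with utility maximisation.
Boodaghians and Vetta proved that it is solvable in polynomial time for two
commodities and NP-complete for three. We show that for three commodities it is
NP-hard even to approximate the optimum within any constant factor. The
reduction starts from Unique Games, whose NP-hardness was recently announced by
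OpenAI, and uses oriented discs to draw the game tree of an on-line game on
forests. We also show that with four commodities the problem already contains
the general {\em directed feedback vertex set} problem, with no change in the
optimal value.
\end{abstract}

\section{Introduction}
Revealed preference theory, which goes back to Samuelson~\cite{Sam38}, asks what
can be inferred about a consumer from her purchases alone. The evidence is a
list of observations $(\bp_1,\bx_1),\dots,(\bp_m,\bx_m)$ from a market with $d$
commodities: at prices $\bp_i\in\mathbb R^d_{\ge0}$ she bought the bundle
$\bx_i\in\mathbb R^d_{\ge0}$. If $j\ne i$ and $\bp_i\cdot\bx_j\le\bp_i\cdot\bx_i$,
then she passed over $\bx_j$ although it cost no more, and we write
$\bx_i\succeq\bx_j$. These relations are the arcs of the {\em preference graph}
$D_\succeq$. As in~\cite{BV15}, we consider data without ties, so
$\bp_i\cdot\bx_j\ne\bp_i\cdot\bx_i$ for $j\ne i$. The classical consistency
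condition then takes a simple form.

\medskip
\noindent\textbf{The Generalized Axiom of Revealed Preference ({\sc garp}).}\\
The graph $D_\succeq$ has no directed cycle.
\medskip

By a theorem of Afriat~\cite{Afr67}, the purchases can be explained by a
non-satiated utility function exactly when this axiom holds.

\subsection{Approximating the Degree of Rationality}
When the axiom fails, one would like to know by how much. Houtman and
Maks~\cite{HM85} proposed measuring the largest consistent part of the data.
Counting the discarded observations gives the following problem, whose optimal
value we denote by $\opt$.

\medskip
\noindent\textbf{CONSUMER RATIONALITY}\\
\textbf{Instance:} A list of observations from a market with $d$ commodities.\\
\textbf{Problem:} Delete as few as possible so that the rest satisfy {\sc garp}.
\medskip

This is the {\sc directed feedback vertex set} ({\sc dfvs}) problem on
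$D_\succeq$, so Seymour's algorithm~\cite{Sey95} approximates it within
$O(\log m\log\log m)$. If $d$ may grow with $m$, then every digraph is a
preference graph (Deb and Pai~\cite{DP14}) and hardness results for {\sc dfvs}
carry over; see also Smeulders et al.~\cite{SSCD14}. In particular, no constant
factor is achievable. This was shown under the Unique Games Conjecture by
Guruswami et al.~\cite{GHM11} and Svensson~\cite{Sve13}, and recently under
$\mathrm P\ne\mathrm{NP}$ by OpenAI~\cite{OAIb}. Exact methods rely on integer
programming; see He and Hu~\cite{HH26}.

For fixed $d$ only some digraphs arise, and Boodaghians~\cite{Boo18}
characterised them in terms of sign rank. The closest work to ours is that of
Boodaghians and Vetta~\cite{BV15}, who proved that the problem is in P for $d=2$
and NP-complete for $d=3$. Their reduction is from {\sc planar 3-sat} and gives
no constant gap. We know of no earlier result that excludes even an
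approximation scheme for $d=3$.

Our main result is that {\em for three commodities, approximating $\opt$ within
any constant factor is NP-hard} (Section~\ref{sec:three}). Thus one extra
commodity takes the problem from exactly solvable to inapproximable, and the
number three is best possible unless $\mathrm P=\mathrm{NP}$. The proof uses
Khot's Unique Games Conjecture~\cite{Kho02}, which is proved in a 2026 preprint
of OpenAI~\cite{OAIa}. A reader who does not wish to rely on that preprint may
read the main result as conditional on the conjecture. Our reduction,
Theorem~\ref{thm:reduction}, does not depend on it, and by itself excludes an
approximation scheme unless $\mathrm P=\mathrm{NP}$. As a preliminary, we show
that four commodities suffice to encode every instance of {\sc dfvs} exactly
(Section~\ref{sec:four}).

\section{The General Case: Four Commodities}\label{sec:four}
We first record that weights and positivity constraints cause no difficulty.
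The change of coordinates below is a version of~\cite[Lemma~1]{Boo18}.

\begin{lemma}\label{lem:data}
Let $\by_1,\dots,\by_m\in\mathbb Q^d$, and let $\ell_1,\dots,\ell_m$ be rational
affine functions in which the last coordinate has coefficient $1$. Suppose that
$\ell_i(\by_j)=0$ if and only if $i=j$. Let $D$ have an arc $i\to j$ whenever
$\ell_i(\by_j)<0$, and give its vertices non-negative integer weights $w_i$. In
time polynomial in the input length and $\sum w_i$, one can construct
$d$-commodity data, with positive prices and no ties, for which $\opt$ is the
least weight of a feedback vertex set of $D$.
\end{lemma}
\begin{proof}
Let $(\vec c_i,1)$ be the gradient of $\ell_i$, and let $L$ exceed the absolute
value of every entry of every $\vec c_i$. Put $\bp_i=(\vec c_i+(L,\dots,L),1)$.
Obtain $\bx_i$ from $\by_i$ by subtracting from the last coordinate $L$ times the
sum of the others, and then translate all the bundles into the positive orthant.
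This gives $\bp_i\cdot(\bx_j-\bx_i)=\ell_i(\by_j)$.

Now replace observation $i$ by $w_i$ copies, each with price $\bp_i$, whose last
coordinates are increased by distinct tiny amounts. The copies form an acyclic
tournament, and their relations with other observations are unchanged. So a
cycle survives a deletion exactly when some cycle of $D$ retains a copy of each
of its vertices. \qed
\end{proof}

The next construction uses the moment curve, as is usual in bounding sign
rank~\cite{AFR85}.

\begin{theorem}\label{thm:four}
Given a digraph, one can construct in polynomial time four-commodity data, with
at most two observations per arc, for which $\opt$ is the least size of a
feedback vertex set of the digraph.
\end{theorem}
\begin{proof}
Subdivide every arc, so that there are no loops, and repeatedly delete vertices
of out-degree zero. This preserves the optimum. Give each vertex $v$ its own
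block of consecutive integers, one for each arc leaving $v$. If the integer $a$
represents the arc $v\to w$, give $a$ an arc to the first integer $b$ of the
block of $w$. Give it also an arc to $a+1$ if $a+1$ is in the block of $v$. A
block can be entered only at its first integer, so the optimum is again
preserved.

Let $\theta=3/2$ if $a+1$ is in the block of $v$, and $\theta=1/2$ otherwise.
The monic quartic
\[(t-a)(t-a-\theta)(t-b+\tfrac13)(t-b-\tfrac13)\]
vanishes at $a$, is negative at the out-neighbours of $a$, and is positive at all
other integers. It is an affine function of $\by_t=(t,t^2,t^3,t^4)$, so
Lemma~\ref{lem:data} applies with unit weights. \qed
\end{proof}

\section{The Case of Three Commodities}\label{sec:three}
Our reduction has three parts. The first goes from Unique Games to the problem of
hitting all walks of a given length in a digraph of bounded degree. The second
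turns such a digraph into a {\em wiring diagram}, using a gadget obtained from a
game on forests. The third turns the diagram into consumer data. We treat the
third part first, since it explains what the other two must achieve.

\subsection{Wiring Diagrams and Oriented Discs}
A {\em wiring diagram} is a digraph $N$ drawn in the plane, in which at each
crossing one of the two arcs is declared {\em upper}. Every vertex has total
degree at most three, and every vertex of out-degree at least two has an incoming
arc. Some vertices, of in-degree and out-degree at most one, are {\em gates} and
have non-negative integer weights. The diagram is presented by the planar graph
obtained by making each crossing a vertex.

A set $S$ of gates is {\em blocking} if it meets every directed cycle of $N$. It
is {\em safe} if the arcs can be given heights $h$, in some linearly ordered set,
so that $h(e)>h(e')$ whenever
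\begin{itemize}
\item $e$ enters, and $e'$ leaves, a common vertex outside $S$; or
\item $e$ is upper at a crossing with $e'$.
\end{itemize}
The second condition is needed because our crossings will leak from the upper arc
into the lower one. We build them from the oriented discs of~\cite{BV15}: each
point has a disc with that point on its boundary, and has an arc to every point
inside the disc.

\begin{lemma}\label{lem:discs}
Let $N$ be a wiring diagram that has a blocking set. In time polynomial in its
size and total weight, one can construct three-commodity data for which $\opt$ is
at least the least weight of a blocking set, and at most the weight of every safe
set.
\end{lemma}
\begin{proof}
The planar graph presenting $N$ has maximum degree four. After subdividing its
edges, we can draw it in polynomial time without crossings on a grid of
polynomial size, with edges following grid lines~\cite{TT89}. We do not need to
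preserve the embedding. Scale the drawing by four, and consider the lattice
points that it occupies. Each point $a$, other than a sink of $N$, has a next
point $a+e$ along its arc. At a crossing we follow the lower arc, and at a vertex
of out-degree two we follow either arc. Give $a$ the disc with diameter $[a,a']$,
chosen as follows.
\begin{itemize}
\item If $a+e$ has out-degree two in $N$, or is a crossing that $a$ approaches
along the upper arc, put $a'=a+\frac94e$. The lattice points inside the disc are
$a+e$ and its three lattice neighbours other than $a$.
\item Otherwise put $a'=a+\frac54e$. Only $a+e$ lies inside the disc.
\item If $a$ is a sink, put $a'=a+(\frac12,0)$. No lattice point lies inside.
\end{itemize}
In each case $a$ is the only lattice point on the boundary. The function
$(b-a)\cdot(b-a')$ is affine in $(b,|b|^2)$, with last coefficient $1$, and is
negative exactly inside the disc. So Lemma~\ref{lem:data} applies, with $d=3$, to
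the resulting oriented-disc graph $D$. Gates keep their weights, and every other
point gets a weight exceeding the total weight of the gates.

Each directed cycle of $N$ can be followed in $D$, jumping over some crossings
and branch points and meeting no additional gate. This gives the lower bound.

Now let $S$ be safe. Assign each crossing point to its lower arc. List the arcs
of $N$ by decreasing height, and list the interior points of each arc in order
along it. Insert each vertex outside $S$ after its incoming arcs and before its
outgoing arcs. A disc of the first type contains no gate. Its occupied points lie
further along the same arc, at a branch point or on the arcs leaving it, or on a
lower arc. Hence every arc of $D-S$ goes forwards in the list, and $D-S$ is
acyclic. \qed
\end{proof}

\subsection{Hitting Long Walks}
For a digraph $G$, let $\tau_k(G)$ be the least number of vertices that meet every
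walk with $k$ arcs. The Unique Games hardness of this parameter is due to
Svensson~\cite{Sve13}; see also~\cite{GHM11}. We need bounded degrees and an
optimum linear in the number of vertices, so we include a proof. It is a standard
long-code reduction in the style of~\cite{KKMO07}, and uses two cited results.

A {\em unique game} is a bipartite multigraph $(U,V,E)$ with a permutation $\pi_e$
of $[R]$ for each edge $e$. A labelling $\ell:U\cup V\to[R]$ satisfies $e=uv$ if
$\pi_e(\ell(u))=\ell(v)$. By~\cite{KR08}, we may assume in the next theorem that
all vertices of $U$ have the same degree.

\begin{theorem}[\cite{OAIa}]\label{thm:ugc}
For every $0<\zeta<1/2$ there is an $R$ for which it is NP-hard to distinguish
unique games in which some labelling satisfies at least a $1-\zeta$ fraction of
the edges from those in which no labelling satisfies more than a $\zeta$ fraction.
\end{theorem}

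Let $x$ be uniform in $\mathbb Z_q^R$, and obtain $y$ from $x$ by resampling each
coordinate independently with probability $1/q$. Write $\Inf_i^{\le b}(f)$ for the
degree-$b$ influence of coordinate $i$ on $f:\mathbb Z_q^R\to[0,1]$. Influences
are convex in $f$, each is at most $1$, and their sum is at most $b$.

\begin{theorem}[{\cite[Theorem~3.1]{DMR09}}]\label{thm:dmr}
For every $q\ge2$ there are $b$ and $\sigma>0$, independent of $R$, with the
following property. If $f,g:\mathbb Z_q^R\to[0,1]$ have means at least $1/2$ and
$\Inf_i^{\le b}(f)<\sigma$ for all $i$, then $\E f(x)g(y)\ge1/(5\sqrt q)$.
\end{theorem}
This is the case of correlation $1-1/q$, where the Gaussian bound
in~\cite{DMR09} is $\arccos(1-1/q)/2\pi>0.22/\sqrt q$.

\begin{lemma}\label{lem:walks}
Let $q>3600$ and $k=q-1$. There is a $\Delta$ such that, for $n$-vertex digraphs
$G$ with in-degrees and out-degrees at most $\Delta$, it is NP-hard to distinguish
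$\tau_k(G)\le3n/q$ from $\tau_k(G)\ge n/(20\sqrt q)$.
\end{lemma}
\begin{proof}
Label the vertices of a digraph by $0,\dots,q-1$. The {\em cost} of the labelling
is the fraction of arcs along which the label does not strictly increase. A
{\em fractional} labelling gives each vertex a distribution on labels; its cost is
computed by drawing labels independently at the two ends of a random arc.

Take a unique game with $\zeta<\min\{1/(2q),\sigma^2/(8qb)\}$. For an edge $e$ with
end $v_e\in V$ and a string $x$, define $x^e$ by $x^e_{\pi_e(i)}=x_i$. We form a
multi-digraph $B$ on $V\times\mathbb Z_q^R$, of polynomial size, whose uniformly
random arc is generated as follows. Choose $u\in U$, two independent edges $e,e'$
at $u$, and $x,y$ as above. The arc goes from $(v_e,x^e)$ to
$(v_{e'},(y+\vec1)^{e'})$.

If $\ell$ satisfies a $1-\zeta$ fraction of the edges, label $(v,z)$ by
$z_{\ell(v)}$. The label increases unless $e$ or $e'$ is unsatisfied, coordinate
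$\ell(u)$ is resampled, or $x_{\ell(u)}=q-1$. So the cost is at most $3/q$.

Suppose instead that no $\ell$ satisfies more than a $\zeta$ fraction, and take a
fractional labelling of $B$. Let $F_{v,t}(z)$ be the probability that $(v,z)$
draws a label at least $t$. For $u\in U$, let $t$ be a median of the label drawn
at $(v_e,x^e)$, for random $x$ and a random edge $e$ at $u$. Put
$f_u(x)=\E_eF_{v_e,t}(x^e)$, and let $g_u(y)$ be the probability that the label
drawn at $(v_e,(y+\vec1)^e)$ is at most $t$. Both functions have mean at least
$1/2$, and the cost conditional on $u$ is at least $\E f_u(x)g_u(y)$.

Suppose that for at least half of the vertices $u$, some coordinate $i$ has
$\Inf_i^{\le b}(f_u)\ge\sigma$, and label $u$ by $i$. By convexity, for at least a
$\sigma/2$ fraction of the edges $e$ at $u$, the coordinate $\pi_e(i)$ has
influence at least $\sigma/2$ on $F_{v_e,t}$. Over all $t$, each $v\in V$ has at
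most $2qb/\sigma$ such coordinates. Labelling $v$ by a random one satisfies an
expected fraction at least $\sigma^2/(8qb)>\zeta$ of the edges, a contradiction.
By Theorem~\ref{thm:dmr}, the cost is therefore at least $1/(10\sqrt q)$.

Next we reduce the degrees. On the set of arc-ends at each vertex of $B$, place a
$D$-regular expander whose non-trivial normalised eigenvalues are at most
$1/(20q)$ in absolute value. Here $D$ depends only on $q$. The vertices of a new
digraph $B'$ are the arc-ends. Each arc of $B$ is replaced by the $D^2$ arcs from
the expander neighbours of its tail end to those of its head end. In-degrees and
out-degrees are at most $D^2$, and a labelling of $B$ lifts to $B'$ with the same
cost. Conversely, a labelling of $B'$ gives a fractional labelling of $B$, by
taking the distribution of labels over the ends at each vertex. The distribution
over the $D$ neighbours of a random end differs from that at its vertex by at most
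$1/(20q)$ in root mean square $\ell_2$ distance, and hence by at most
$1/(20\sqrt q)$ in mean $\ell_1$ distance. So the two costs differ by at most
$1/(20\sqrt q)$.

Finally, let $G$ be the line digraph of $B'$. A set of arcs of $B'$ contains no
walk with $q$ arcs exactly when some labelling increases along all of them. Thus
$\tau_k(G)/n$ is the least cost of a labelling of $B'$. \qed
\end{proof}

\subsection{A Game on Forests}
To use Lemma~\ref{lem:discs}, we must decide which arc is upper at each crossing
without knowing an optimal solution. We shall arrange that long wires cross only
if they belong to different branches of a game tree, or if one has a height known
in advance. Turning the tree of an on-line game into an off-line geometric
instance is an idea from graph colouring; see Krawczyk and Walczak~\cite{KW17}.

Fix $k\ge1$ and a set of $\Delta$ colours. A {\em position} is a digraph whose
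underlying graph is a forest. Its arcs are coloured, each vertex $v$ has a
{\em stage} $s(v)\in\{0,\dots,k\}$, and every arc $u\to w$ satisfies
$s(w)\le s(u)+1$. There are three moves.
\begin{description}
\item[Join.] Choose zero or more vertices in distinct components. Add a new vertex
of stage $k$, with an arc of any colour to each chosen vertex.
\item[Lower.] Choose a vertex of positive stage and decrease its stage by one.
Then decrease the stages of its descendants as little as is needed to obtain a
position.
\item[Commit.] Choose an uncommitted vertex of stage $0$ and declare it committed.
\end{description}
A move is {\em applied} to the chosen vertices only. A {\em play} is a finite
sequence of moves from the empty position. A directed path $v_0,\dots,v_k$ is
{\em forced} in a play if all its vertices get committed, and at some moment the
path is present with $s(v_0)=0$ and $s(v_k)=k$. Its {\em pattern} is its sequence
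of $k$ colours.

A {\em game tree} is a finite set of plays closed under taking prefixes. These
plays are its {\em nodes}, and those ending with a commit move are its
{\em commit nodes}. A set $I$ of commit nodes {\em contains} a forced path if,
in some play of the tree, there is a forced path whose vertices are all committed
at nodes of $I$.

\begin{lemma}\label{lem:game}
For all $k$, $\Delta$ and $\delta>0$, there is a game tree with a rational
probability distribution on its commit nodes such that every set of probability
at least $\delta$ contains a forced path of every pattern.
\end{lemma}

We prove this by contradiction. One can view a set of commit nodes as an on-line
algorithm which decides, when a vertex is committed, whether to keep it. The first
step is to make this algorithm forget the other components. Reductions of this
type are used for the online-LOCAL model by Akbari et al.~\cite{Akb24}.

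The {\em kind} of a component is its history. Formally, it consists of the last
move that changed the component, together with the kinds
$\kappa_1,\dots,\kappa_r$ of the components to which that move was applied, called
its {\em predecessors}. There are countably many kinds. A {\em local rule} $\mu$
gives each kind $\kappa$ the law $\mu_\kappa$ of a random set $J$ of its committed
vertices. We require that the restriction of $J$ to the vertices committed before
the last move has law $\mu_{\kappa_1}\otimes\dots\otimes\mu_{\kappa_r}$. The rule
{\em avoids} a pattern if, for every kind, $J$ almost surely contains no forced
path of that pattern.

\begin{lemma}\label{lem:local}
Suppose that Lemma~\ref{lem:game} fails for $k,\Delta,\delta$. Then there is a
random pair $\omega=(\mu,a)$, where $\mu$ is a local rule avoiding the pattern $a$,
such that $\E\,\mu_\kappa(v\in J)\ge\delta$ for every committed vertex $v$ of every
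kind $\kappa$.
\end{lemma}
\begin{proof}
By the minimax theorem, every game tree has a random set $I$ of commit nodes which
includes each commit node with probability at least $\delta$, and contains no
forced path of some pattern $a=a(I)$.

Fix an integer $L$ and a finite set $\mathcal K$ of kinds closed under taking
predecessors. List $\mathcal K$ with predecessors first. Consider the following
random play. For each $\kappa$ in turn, produce $L_\kappa$ components of kind
$\kappa$. Each is made by one move, applied to predecessors drawn uniformly from
the unused components of the required kinds. Choose the numbers $L_\kappa\ge L$ in
reverse order, so that at most a $1/L$ fraction of the components of each kind is
ever used.

The possible outcomes form a game tree. Take $I$ for this tree, independently of
the play, and call a vertex kept if it is committed at a node of $I$. Let
$\hat\mu_\kappa$ be the empirical distribution of the kept sets of the $L_\kappa$
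components of kind $\kappa$. These distributions avoid $a$, and independence gives
$\E\,\hat\mu_\kappa(v\in J)\ge\delta$.

Given $I$, the kept sets of the predecessors are fixed before they are drawn. Each
draw, conditional on $I$ and the past, is within total variation distance $1/L$ of
the uniform distribution on all the components produced of that kind. By the law
of large numbers, the error in the product condition for $\hat\mu_\kappa$ tends to
zero in probability as $L\to\infty$.

Define $\hat\mu_\kappa$ arbitrarily outside $\mathcal K$. The pairs $(\hat\mu,a)$
lie in a compact metrisable space. Let $\mathcal K$ exhaust the kinds, let $L$ grow
sufficiently quickly, and take a weakly convergent subsequence. All the required
conditions pass to the limit. \qed
\end{proof}

Fix such an $\omega$. Let $\Omega_\kappa$ be the probability space of pairs
$(\omega,J)$, where $J$ has law $\mu_\kappa$ given $\omega$. A {\em continuation} of
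$\kappa$ is a sequence of further moves on that component, in which joins may bring
in new components of any kinds. If it leads to $\kappa'$, then $\kappa'$ contains a
specified copy of $\kappa$, and every function on $\Omega_\kappa$ is a function on
$\Omega_{\kappa'}$ with the same law. Write $\E_\kappa$ for conditional expectation
onto $\Omega_\kappa$. All norms are $L^2$ norms.

Deleting the arcs that leave a vertex $v$ of $\kappa$ cuts off one {\em tail} for
each such arc. The head of that arc is the {\em root} of the tail. A
{\em $v$-continuation} applies no move to a vertex of $\kappa$ other than $v$ and
the vertices of its tails. It {\em spends} the tails to which it applies a move,
and its {\em cost} is their number. Two successive $v$-continuations form a
$v$-continuation, of cost at most the sum of their costs. A $v$-continuation that
leaves $v$ at stage $j$ does not alter an unspent tail whose root has stage at most
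$j+1$, because every directed path into that tail passes through $v$.

We now define a prediction for the fate of $v$ that can be made to come true even
after other moves have intervened. Fix $0<\eps<1$ and put
$b_j=(j+1)(\lceil\eps^{-2}\rceil+1)$. If $v$ is committed in $\kappa$, its
{\em $(-1)$-forecast} is the indicator of $v\in J$. For $0\le j\le k$, suppose that
$v$ is uncommitted and has stage $j$ in $\kappa$.
\begin{itemize}
\item $K_b(\kappa)$ is the closed convex hull of the functions $\E_\kappa g'$, where
$g'$ is a $(j-1)$-forecast for $v$ at a kind reached from $\kappa$ by a
$v$-continuation of cost at most $b$.
\item A {\em perturbation} of $\kappa$ is a kind reached by a $v$-continuation,
possibly empty, that has cost at most $1$ and leaves $v$ uncommitted at stage $j$.
\item A function $g:\Omega_\kappa\to[0,1]$ is a {\em $j$-forecast} for $v$ at
$\kappa$ if it is within distance $\eps$ of $K_{b_j}(\kappa')$ for every
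perturbation $\kappa'$ of $\kappa$.
\end{itemize}

\begin{lemma}\label{lem:forecast}
Let $0\le j\le k$.
\begin{enumerate}
\item[(a)] If $v$ is uncommitted at stage $j$, some $v$-continuation of cost at most
$b_j$ leads to a kind at which $v$ has a $j$-forecast.
\item[(b)] Every $j$-forecast has mean at least $\delta-(j+1)\eps$.
\item[(c)] Let $g$ be a $j$-forecast at $\kappa$, let $\kappa'$ be a perturbation of
$\kappa$, and let $\phi:\Omega_{\kappa'}\to[0,1]$. Some $v$-continuation of
$\kappa'$ commits $v$ and gives
$\E[\phi\,\mathbf 1_{v\in J}]\ge\E[\phi g]-2(j+1)\eps$.
\item[(d)] Let $g$ be a $k$-forecast at $\kappa$. There is a finite non-empty
multiset of pairs $(\kappa',g')$ such that $\kappa'$ is reached by a
$v$-continuation of cost at most $kb_k$, $g'$ is a $j$-forecast at $\kappa'$, and
the average of the functions $\E_\kappa g'$ is within $2k\eps$ of $g$.
\end{enumerate}
\end{lemma}
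\begin{proof}
For (a) we use induction on $j$ and an energy increment. The set $K_b(\kappa)$ is
non-empty for $b\ge b_{j-1}$, as we may lower $v$ and apply induction, or commit $v$
if $j=0$. Let $e_b(\kappa)\in[0,1]$ be the least squared norm of its elements. Start
with $b=b_j$. While some perturbation has $e_{b-1}(\kappa')>e_b(\kappa)+\eps^2$,
replace $(\kappa,b)$ by $(\kappa',b-1)$. There are fewer than $\eps^{-2}$ steps, so
$b-1\ge b_{j-1}$ throughout and the total cost is at most $b_j$.

When the process stops, let $g$ be the element of least norm in $K_b(\kappa)$. For
any perturbation $\kappa'$, let $g'$ be the element of least norm in
$K_{b-1}(\kappa')$. Composing continuations shows that $\E_\kappa g'\in K_b(\kappa)$.
Hence $\langle g',g\rangle=\langle\E_\kappa g',g\rangle\ge\|g\|^2$, and so
\[\|g'-g\|^2\le\|g'\|^2-\|g\|^2\le\eps^2.\]
As $g'\in K_{b_j}(\kappa')$, the function $g$ is a $j$-forecast.

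Part (b) follows by induction from Lemma~\ref{lem:local}, using the empty
perturbation. For (c), since $g$ is within $\eps$ of $K_{b_j}(\kappa')$, one of the
$(j-1)$-forecasts $g'$ generating this set has $\E[\phi g']\ge\E[\phi g]-2\eps$.
Apply induction to $g'$, with the empty perturbation. For (d), an $i$-forecast is
within $2\eps$ of a rational convex combination of the generators of $K_{b_i}$.
Substitute such combinations for $i=k,\dots,j+1$, and clear denominators. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:game}]
Suppose the lemma fails, and take $\omega$ as above. Choose $r$ large and $\eps$
small, so that $(k+1)\eps\le\delta/2$ and
\begin{equation}\label{eq:choice}
4\Delta^k(k+1)^2\eps+(k+1)^2/r<(\delta/2)^{k+1}.
\end{equation}
Put $c=(k+1)b_k$, and choose $M$ with $M^{-1/2}+c/M\le\eps$.

We build multisets $P_{i,j}$, for $1\le i\le r$ and $0\le j\le k$, in rounds
$i=1,\dots,r$. Each member is a kind with a distinguished vertex and a $j$-forecast
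for that vertex. In round $i$, take $M$ copies of every member of $P_{i',j}$, for
each $i'<i$, each $j\ge1$ and each colour. Join a new vertex to their distinguished
vertices by arcs of the corresponding colours. By (a), continue until the new vertex
has a $k$-forecast $g$, and put $\gamma_i=\E[g\mid\omega]$. Let $P_{i,j}$ be given
by (d), with the new vertex distinguished. In any of its members at most $c$ tails
have been spent, and the unspent tails taken from $P_{i',j+1}$ are unaltered.

By (b), each $\gamma_i$ has mean at least $\delta/2$. By Jensen's inequality, the
average of $\E[\gamma_{i_0}\cdots\gamma_{i_k}]$ over all index sequences is at least
$(\delta/2)^{k+1}$. At most a $(k+1)^2/r$ fraction of the sequences have a repeated
index. So, by \eqref{eq:choice}, there are $i_0>\dots>i_k$ for which
$\Gamma=\gamma_{i_0}\cdots\gamma_{i_k}$ satisfies
\begin{equation}\label{eq:big}
\E\,\Gamma>4\Delta^k(k+1)^2\eps.
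\end{equation}

Fix a pattern $\alpha=(\alpha_1,\dots,\alpha_k)$. We attach a function $T$ to each
member $(\kappa,g)$ of $P_{i_j,j}$. If $j=k$, put $T=g$. If $j<k$, let $T$ be $g$
times the average of the functions $T$ of those unspent tails that come from
$P_{i_{j+1},j+1}$ and are attached with colour $\alpha_{j+1}$. Let $t_j$ be the
average of $\E[T\mid\omega]$ over $P_{i_j,j}$, and put $t_{k+1}=1$.

Given $\omega$, the components entering a join are independent. So the average of
$T$ over all the tails just described, spent or not, is within $M^{-1/2}$ of
$t_{j+1}$. Omitting the spent ones changes it by at most $c/M$. Together with (d),
this gives $\|t_j-\gamma_{i_j}t_{j+1}\|\le(2k+1)\eps$ for each $j$. Hence
$\|t_0-\Gamma\|\le2(k+1)^2\eps$.

Let $\phi_\alpha$ be the indicator that the pattern in $\omega$ is $\alpha$. Expand
$t_0$ as an average over paths. We obtain members $(\kappa_j,g_j)\in P_{i_j,j}$ with
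distinguished vertices $v_j$, where $\kappa_{j+1}$ is an unspent tail of $\kappa_j$
and the path $v_0,\dots,v_k$ has pattern $\alpha$, such that
\[\E[\phi_\alpha g_0\cdots g_k]\ge\E[\phi_\alpha\Gamma]-2(k+1)^2\eps.\]
In $\kappa_0$ each $v_j$ has stage $j$, so this path is forced once its vertices are
committed.

Starting from $\kappa_0$, we commit $v_k,v_{k-1},\dots,v_0$ in this order, using (c).
We must check that, when the turn of $v_j$ comes, the current kind is a perturbation
of $\kappa_j$. The moves from $\kappa_j$ to $\kappa_0$ touch $\kappa_j$ only by
attaching one arc to $v_j$, and do not change its stage. The $v_l$-continuations for
$l>j$ apply moves only to new vertices and to the one tail of $v_j$ that contains
$v_{j+1}$. They cannot change the stage of $v_j$ either. So (c) applies to $g_j$, with
\[\phi=\phi_\alpha\prod_{l<j}g_l\prod_{l>j}\mathbf 1_{v_l\in J}.\]
After all $k+1$ steps we have
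\[\E\Big[\phi_\alpha\prod_{j=0}^k\mathbf 1_{v_j\in J}\Big]
\ge\E[\phi_\alpha\Gamma]-4(k+1)^2\eps.\]
The left side is zero, since $\mu$ avoids $\alpha$ whenever $\phi_\alpha=1$. Summing
over the $\Delta^k$ patterns contradicts \eqref{eq:big}. \qed
\end{proof}

The proof gives no bound on the size of the game tree. This does not matter, as the
tree depends only on $k,\Delta,\delta$ and can be found by exhaustive search.

\subsection{Drawing the Game Tree}
We can now carry out the second part of the reduction.

\begin{theorem}\label{thm:reduction}
Fix $k,\Delta\ge1$ and $0<\eta<1$. There are a positive integer $W$ and a polynomial
time algorithm which, given an $n$-vertex digraph $G$ with in-degrees and out-degrees
at most $\Delta$, constructs three-commodity data with
\[W(\tau_k(G)-\eta n)\ \le\ \opt\ \le\ W\tau_k(G).\]
\end{theorem}
\begin{proof}
By K\H onig's theorem, we can colour the arcs of $G$ with $\Delta$ colours so that arcs
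with a common tail, or a common head, have different colours. Take the game tree of
Lemma~\ref{lem:game} for $\delta=\eta^2/(4(k+1)\Delta^k)$. Scale its probabilities to
integers $w(x)$ with sum $W$. Number its nodes in preorder. Thus ancestors precede
descendants, and if $\nu<\nu'$ are incomparable then the whole subtree of $\nu$
precedes that of $\nu'$. We shall build a wiring diagram and apply
Lemma~\ref{lem:discs}.

\medskip\noindent{\em Sites and lanes.}
A {\em site} is a pair $(v,t)$, where $v$ is a vertex created at some node of the game
tree and $t\in V(G)$. At any node, its stage is that of $v$. For every arc $u\to v$ of
the game and every arc $t\to t'$ of $G$ with the same colour, there is an
{\em ordinary lane} from $(u,t)$ to $(v,t')$. The sites $(u,t)$ and the ordinary lanes
leaving them are {\em born} at the node that creates $u$.

Let $F_\nu$ consist of the sites and ordinary lanes born at $\nu$ or its ancestors. Its
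projection to the position at $\nu$ is injective on the lanes at each site, so it maps
every component isomorphically onto a subtree. Hence $F_\nu$ is a forest, and the
ordinary lanes born at a join end in distinct components of the previous forest.

For every node $\nu$ and every directed path with $k$ arcs in $F_\nu$ whose first site
has stage $0$ and whose last site has stage $k$ at $\nu$, add a {\em return lane} from
the last site to the first, born at $\nu$. Altogether there are $O(n)$ sites and lanes.

\medskip\noindent{\em Drawing the lanes.}
We draw each site as a short segment from an {\em entry} to an {\em exit}, and each
lane as a curve from an exit to an entry, so that
\begin{equation}\label{eq:cross}
\text{no lane crosses a segment, and no lane born at $\nu$ crosses a lane of $F_\nu$.}
\end{equation}
Process the nodes in order, drawing ordinary lanes before return lanes. At node $\nu$,
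the obstacles are all the segments and the lanes of $F_\nu$ drawn so far. They form a
forest, so the dual of the current drawing has a spanning tree that crosses no obstacle.
Along this tree we can lead disjoint {\em strings} from any collection of entries and
exits to the outer face, each crossing each existing edge at most once. A return lane is
drawn by joining two such strings in the outer face, where return lanes may cross one
another.

The new ordinary lanes must also avoid one another. We sort them by a device similar to
that of Pach and Wenger~\cite{PW01}. Lead a string from each entry that is to receive a
lane, ending on a horizontal line below the drawing. A string together with the obstacle
component at which it starts is a tree, and these trees are disjoint. Number the strings
so that those destined for the same new site are consecutive. Extend string $i$ to the
right. On reaching the end of string $j$, it passes below that end if $i<j$, and runs
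closely around the whole of the $j$th tree if $i>j$. Keeping the extensions in increasing
order from bottom to top makes them disjoint. They arrive at the right in sorted order,
where they can be joined to the new sites without crossings.

Each new lane crosses each old edge $O(n)$ times. So one node increases the size of the
drawing by a polynomial factor. As the number of nodes is constant, the whole drawing is
obtained in polynomial time.

\medskip\noindent{\em The wiring diagram.}
For each site $(v,t)$ and each node $x$ that commits $v$, create a gate $(x,t)$ of weight
$w(x)$. Place the gates of a site side by side along its segment. Consider a lane from
$(u,t)$ to $(v,t')$, and nodes $x,x'$ that commit $u,v$ respectively. If $x$, $x'$ and the
birth node of the lane lie on one branch, we run a {\em wire} along the lane, from $(x,t)$
to $(x',t')$. The wires of a lane are parallel and do not cross each other.

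Enlarge each entry and exit to a small disc. Inside an entry, merge the wires heading for
each gate by a binary in-tree, the {\em entry tree} of that gate. Inside an exit, split the
arc from each gate by a binary out-tree, its {\em exit tree}. No tree crosses itself, but
trees in the same disc may cross. Upper arcs are chosen as follows.
\begin{itemize}
\item Of two trees in a disc, the one whose commit node is later is upper.
\item Of two wires in crossing lanes, the one whose lane is born later is upper. By
\eqref{eq:cross}, ties occur only between return lanes; break them by a fixed order of the
return lanes.
\end{itemize}
This is a wiring diagram of polynomial size, and the set of all gates is blocking.

\medskip\noindent{\em The lower bound.}
Write $\tau=\tau_k(G)$, and suppose that a set $S$ of gates has weight less than
$W(\tau-\eta n)$. For a commit node $x$, let $S_x=\{t:(x,t)\in S\}$. The nodes with
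$|S_x|\le\tau-\eta n/2$ have total weight at least $\eta W/2$. Otherwise $S$ would have
weight at least $(1-\eta/2)W(\tau-\eta n/2)\ge W(\tau-\eta n)$.

For such a node, take a maximal family of vertex-disjoint walks with $k$ arcs in $G-S_x$.
Its vertices together with $S_x$ meet every walk with $k$ arcs, so the family has at least
$\eta n/(2(k+1))$ members. There are at most $n\Delta^k$ walks with $k$ arcs in $G$. By
averaging, one of them, say $t_0,\dots,t_k$, avoids $S_x$ for a set of nodes $x$ of weight
at least $\delta W$.

By Lemma~\ref{lem:game}, this set contains a forced path whose pattern is the colour
sequence of the walk. Let $x_0,\dots,x_k$ be the nodes committing its vertices. Ordinary
wires join the gates $(x_0,t_0),\dots,(x_k,t_k)$ in order, and a return wire joins the last
to the first. None of these gates is in $S$, so $S$ is not blocking.

\medskip\noindent{\em The upper bound.}
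Let $Z\subseteq V(G)$ be a set of size $\tau$ meeting every walk with $k$ arcs. Let $S$
consist of all gates $(x,t)$ with $t\in Z$. It has weight $W\tau$, and we show that it is
safe.

Say that a site is {\em reached} at $\nu$ if it ends a directed path in $F_\nu$ that starts
at a site of stage $0$ and whose sites, except possibly the last, have second coordinate
outside $Z$. A reached site stays reached further along the branch. For a gate $(x,t)$, let
$f(x,t)$ be the first node on the branch to $x$ at which its site is reached. This exists,
since the site has stage $0$ at $x$. Assign {\em levels} as follows.
\begin{itemize}
\item The entry tree of $(x,t)$ has level $f(x,t)$. Its exit tree has level $f(x,t)$ if
$t\notin Z$, and level $+\infty$ if $t\in Z$.
\item An ordinary wire into $(x',t')$, in a lane born at $\beta$, has level
$\max\{\beta,f(x',t')\}$.
\item A return wire in a lane born at $\beta$ has level $\beta$.
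\end{itemize}
In particular, the level of a wire is always a node in the subtree of the birth node of its
lane.

Next give the discs and lanes distinct {\em ranks}. Return lanes rank highest, in their fixed
order. Ranks decrease from the entry of a site to its exit, from an exit to an ordinary lane
leaving it, and from that lane to the entry at its end. This is possible because ordinary
lanes lead to sites born earlier. Heights are compared first by level and then by the rank of
the disc or lane. Within a disc, remaining ties are broken by the commit node of the tree, and
then so that heights decrease along each tree.

Consider consecutive arcs. Through a gate outside $S$, the level is unchanged and the rank
decreases. Take an ordinary wire from $(x,t)$ to $(x',t')$ in a lane born at $\beta$. If
$t\notin Z$, then $f(x,t)\ge\beta$, as the first site is born at $\beta$. Also
$f(x,t)\ge f(x',t')$, since the second site is reached as soon as the first is. So, whether or
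not $t\in Z$, levels do not increase from the exit tree to the wire to the entry tree, and
ranks decrease.

Now take a return wire from $(x,t)$ to $(x',t')$ in a lane born at $\beta$. The second site has
stage $0$ at $\beta$, so $f(x',t')\le\beta$, and the rank decreases into the entry tree. The
exit tree has level strictly greater than $\beta$. Indeed, suppose that $t\notin Z$ and the
first site is reached at $\beta$. The path reaching it projects to a walk in $G-Z$, and so has
at most $k-1$ arcs. The site then has stage at most $k-1$ at $\beta$, whereas its stage is $k$.

It remains to check the crossings. Two trees in a disc belong to gates $(x,t)$ and $(x',t)$ with
$x<x'$. These nodes are incomparable, as a vertex is committed at most once on a branch. If
$f(x',t)$ is a common ancestor of $x$ and $x'$, then $f(x,t)=f(x',t)$. Otherwise
$f(x',t)>x\ge f(x,t)$. In both cases the upper tree is higher.

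Finally, take two crossing lanes born at $\beta\le\beta'$. If these nodes are incomparable, the
levels of the wires lie in their respective subtrees, and so are correctly ordered. If $\beta$ is
a proper ancestor of $\beta'$, then by \eqref{eq:cross} the earlier lane is a return lane. Its
wires have level $\beta$, and those of the other lane have level at least $\beta'$. If
$\beta=\beta'$, both are return lanes and their ranks decide correctly. Hence $S$ is safe, and
Lemma~\ref{lem:discs} completes the proof. \qed
\end{proof}

For $k=1$, the parameter $\tau_k(G)$ is the vertex cover number of the underlying graph. This is
APX-hard for graphs of bounded degree without isolated vertices~\cite{PY91}, where it is linear
in $n$. So Theorem~\ref{thm:reduction} excludes a polynomial time approximation scheme for three
commodities, unless $\mathrm P=\mathrm{NP}$, without any use of Unique Games.

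For the main result, apply Theorem~\ref{thm:reduction} to the digraphs of Lemma~\ref{lem:walks},
with $\eta=1/(40\sqrt q)$. It is then NP-hard to distinguish $\opt\le3Wn/q$ from
$\opt\ge Wn/(40\sqrt q)$. The ratio $\sqrt q/120$ can be made arbitrarily large. Further
commodities can be added, in the same quantity in every bundle, without changing the preference
graph. We have therefore derived the following from Theorem~\ref{thm:ugc}.

\begin{theorem}\label{thm:main}
For every $d\ge3$ and every constant $C\ge1$, it is NP-hard to approximate the
{\sc consumer rationality} problem with $d$ commodities within a factor $C$. This holds even for
data with positive prices and no ties. \qed
\end{theorem}

\end{document}
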